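# Correlations at all distances and a spatial freezing transition in dissipative Burgers turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-point correlation function of viscous Burgers turbulence with a bounded random initial potential is determined at large Reynolds number, at all separations and in any dimension $d$. Its tail has a sharp transition at a distance $r_*$, which for top-hat data is independent of time. The logarithm of the correlation function scales as $-r^{d+2}$ below $r_*$ and is quadratic in $r$ above it. Both prefactors are found exactly, together with the crossover function, whose width is the diffusion length. The calculation rests on a log-concavity property valid at every Reynolds number, which also implies that the velocity correlation changes sign exactly once. The error made in replacing the cellular initial data by a continuum is bounded throughout the derivation.

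## I. Introduction

Burgers equation describes weakly non-linear waves, the relaxation of growing interfaces, and the clustering of matter in cosmology [1,2]. Through the Hopf–Cole transformation it also gives the free energy of a particle in a random potential. With random initial data it is one of the few models of turbulence in which scaling hypotheses can be tested by calculation, as Burgers [1] and Kida [3] showed.

For a bounded initial potential with a top-hat distribution, Newman [4] studied the correlation function $C({\bf r},t)$ of the velocity potential at large but finite Reynolds number $K$. Writing $l_D$ for the diffusion length, he obtained four terms of a small distance series in $r/L$, with $L=l_D/K$. He also found a Gaussian tail on the scale $l_D$, up to a constant factor, for $r$ much larger than a certain time-independent length. The range between these limits was left open. He concluded that the length $L_s=Kl_D$, which sets the energy decay, cannot collapse $C$.

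Later work has mostly concerned zero viscosity. There the high peaks of the potential form a Poisson process and the flow is self-similar on the scale $L_s$ [5–7]. In $d=1$, Valageas [8] has obtained the inviscid two-point functions and their decay at large distance. In higher dimensions, mixing bounds are known for the associated tessellations [9]. At small viscosity, droplet theory [10] gives the form of the correlator on the scale of the shock width. To our knowledge, the viscous problem has not been solved between $L_s$ and the Gaussian tail.

We solve it here, and find that the two regimes are separated by a transition. Let $\delta C$ be twice the covariance of the potential at two points. For top-hat data with cell size $l$ and initial Reynolds number $K_0$,

$$
-\ln\frac{\delta C}{\nu^2}\simeq\frac{r_*^2}{2l_D^2}\,I(r/r_*),\qquad
I(x)=\begin{cases}\dfrac{2}{d+2}\,x^{d+2},&x\le1,\\[2mm] x^2-\dfrac{d}{d+2},&x\ge1,\end{cases}\tag{1}
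$$

where $r_*$ is the diameter of a ball containing $K_0$ cells. Our main results, Eqs. (20) and (21), refine this to $\delta C$ itself, with vanishing relative error. They also cover distributions that vanish continuously at their edge, which were set aside in [4].

Section II defines the model. Section III derives an exact representation of the correlation function, and Section IV evaluates it at small, intermediate and large distances. Section V interprets the transition, and Section VI concludes. The estimates are proved in the appendices.

## II. Definition of the model

The velocity is ${\bf v}=-\nabla\phi$, where $\partial_t\phi=\nu\nabla^2\phi+\frac12(\nabla\phi)^2$. The Hopf–Cole solution is

$$
\phi({\bf x},t)=2\nu\ln\int\frac{d^dy}{(4\pi\nu t)^{d/2}}\exp\left[-\frac{|{\bf x}-{\bf y}|^2}{4\nu t}+\frac{\phi_0({\bf y})}{2\nu}\right].\tag{2}
$$

Space is divided into cubes of side $l$. In each cube $\phi_0=\Phi(1-2\eta)$, where the variables $\eta\in[0,1]$ are independent and have a fixed law with

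$$
{\rm Prob}(\eta\le x)=c_0x^\beta[1+O(x)],\qquad\beta\ge1.\tag{3}
$$

The top-hat distribution has $\beta=c_0=1$. We put

$$
K_0=\Phi/\nu,\quad l_D=(4\nu t)^{1/2},\quad\lambda=l/l_D,\quad R=r/l_D,\quad q=\beta+d/2\ge3/2,
$$

and define the dynamic Reynolds number $K$ by

$$
\epsilon\equiv c_0\Gamma(\beta+1)\pi^{d/2}\lambda^{-d}K_0^{-\beta}=\Gamma(q+1)K^{-2q}.\tag{4}
$$

For the top-hat this is the $K$ of [4]. Three further lengths will appear:

$$
L=l_D/K,\qquad L_s=Kl_D,\qquad r_*=R_*l_D,\quad R_*=2\,(K^{2q}/q)^{1/(2q-2)}.\tag{5}
$$

For $K\gg1$ they satisfy $L\ll l_D\ll L_s\ll r_*$. For the top-hat, $r_*=2l(K_0/\omega_d)^{1/d}$, where $\omega_d$ is the volume of the unit ball.

The correlation functions are $C=\langle[\phi({\bf r})-\phi({\bf 0})]^2\rangle$ and $E=\frac12\langle{\bf v}({\bf r})\cdot{\bf v}({\bf 0})\rangle$, and $\delta C$ is twice the covariance of the two potentials. Under translational invariance, $\delta C=C(\infty)-C({\bf r})$ and $E=\frac14\nabla^2C$. The sign $\simeq$ always means that a ratio tends to one.

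From now on positions are measured in units of $l_D$, with the origin midway between the two points ${\bf x}_1,{\bf x}_2$. Let $h=K_0\eta$. Up to a constant, $\phi({\bf x}_i)=2\nu\ln Z_i$, where $Z_i=\lambda^{-d}\int d^dy\,e^{-h({\bf y})-|{\bf y}-{\bf x}_i|^2}$. As in [4,11] we use the representation $\ln Z=\int da\,[\exp(-e^a)-\exp(-e^aZ)]$. It gives

$$
\tilde b\equiv\frac{\delta C}{8\nu^2}=\iint da_1da_2\;e^{-\tilde U}\big(1-e^{-\tilde D}\big).\tag{6}
$$

Here $e^{-\tilde U}=\langle\exp(-e^{a_1}Z_1-e^{a_2}Z_2)\rangle$, and $e^{-\tilde U-\tilde D}$ is the product of the two separate averages.

## III. An exact representation

When $K_0$ is large, the relevant pairs $({\bf y},h)$ approach a Poisson process of intensity $\epsilon\,h^{\beta-1}d^dy\,dh/[\pi^{d/2}\Gamma(\beta)]$. Let $s$ be the component of ${\bf y}$ along ${\bf r}$, and let $w=h+|{\bf y}_\perp|^2$. The intensity, and the energies $H_i=h+|{\bf y}-{\bf x}_i|^2$, become

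$$
d\mu_q=\frac{\epsilon\,w^{q-3/2}\,ds\,dw}{\sqrt\pi\,\Gamma(q-1/2)},\qquad H_{1,2}=w+s_\pm^2,\qquad s_\pm=s\pm R/2.\tag{7}
$$

This reduction of dimension is familiar for tessellations [9]. The mean number of points with $H_i<a$ is $N(a)=(a_+/K^2)^q$, where $a_+=\max(a,0)$.

Put $\sigma(x)=1-\exp(-e^x)$. The letters $G,G_i,G',G_i'$ will denote independent Gumbel variables, with ${\rm Prob}(G>-x)=\sigma(x)$ and mean equal to Euler's constant $\gamma$. The Poisson counterpart of (6) is

$$
b(R)=\iint da_1da_2\;e^{-U}(1-e^{-D}),\qquad U=V(a_1)+V(a_2)-D,\tag{8}
$$

$$
V(a)=\int d\mu_q\,\sigma(a-H_1)=\langle N(a+G)\rangle,\qquad D=\int d\mu_q\,\sigma(a_1-H_1)\,\sigma(a_2-H_2).\tag{9}
$$

The relation between the two models is controlled by $\Delta=\lambda(R+R_*)+R_*^4/K_0$. Appendix A proves the following statement.

*If $K\ge1$, $\lambda\to0$ and $\Delta=o(R_*^2)$, then*

$$
\ln(\tilde b/b)=O(\Delta)+o(1).\tag{10}
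$$

In particular $\delta C\simeq8\nu^2b$ whenever $\Delta\to0$. This includes the limit $K_0\to\infty$ at fixed $K$, which is the limit taken in [4]. In that limit $C=8\nu^2[b(0)-b(R)]$, and we define $E$ from it by $E=\frac14\nabla^2C$.

Two bounds will be used repeatedly. Since ${\rm Prob}(G>0)>1/2$,

$$
U\ge V(a)\ge\tfrac12N(a),\qquad a=\max(a_1,a_2).\tag{11}
$$

Next, $\sigma(x)\le e^{nx}$ for $0<n\le1$. With $\Sigma=a_1+a_2-R^2/2$ this gives $D\le\epsilon(2n)^{-q}e^{n\Sigma}$. The choices $n=1$ and $n=1/(1+\Sigma_+)$ yield

$$
D\le\epsilon\,e^{\Sigma},\qquad D\le\epsilon\,(1+\Sigma_+)^q.\tag{12}
$$

Hence $b(\infty)=0$. Every derivative of $\sigma(x)$ is $O(e^x)$, so the same estimates allow (8) to be differentiated under the integral.

The convenient object is $\Pi(R)=-b'(R)/2R$. Write the integrand of $D$ as $f(H_1,H_2)$, and denote its partial derivatives by subscripts. Integration by parts in $s$ gives $\int d\mu_q(s_+f_1+s_-f_2)=0$. Therefore

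$$
\partial_RD=2\int d\mu_q\,s_+f_1=-2\int d\mu_{q+1}\,s_+(f_{11}+f_{12})=-2R\int d\mu_{q+1}\,f_{12}.
$$

The second step is an integration by parts in $w$, and the third is one in $s$; the measure $\mu_{q+1}$ carries the same $\epsilon$. Since $\sigma'(-g)$ is the Gumbel density, we obtain

$$
\Pi(R)=\int d\mu_{q+1}\,\big\langle e^{-U(H_1-G_1,\,H_2-G_2)}\big\rangle.\tag{13}
$$

Now $U$ is the integral, over a second point $(s',w')$, of the probability that $H_i'<a_i+G_i'$ for at least one $i$. Integrating over $w'$ and putting $s'=s+u$ gives

$$
U(H_1-g_1,H_2-g_2)=\frac{\epsilon}{\sqrt\pi\,\Gamma(q+\frac12)}\int du\,\Big\langle\max(0,X_1,X_2)^{q-1/2}\Big\rangle,\tag{14}
$$

where $X_{1,2}=w-g_{1,2}+G'_{1,2}-u(2s\pm R)-u^2$.

Both $X_i$ are affine in $(R,s,w,g_1,g_2)$, and $q-\frac12\ge1$. So (14) is convex in these five variables. The Gumbel density and the weight $w_+^{q-1/2}$ are log-concave, and hence so is the whole integrand of (13). Prékopa's theorem [12] states that marginals of a log-concave function are log-concave. We conclude:

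*For every $K$, the function $\Pi(R)$ is positive, even and log-concave.*

The transverse velocity correlation is $2\nu\Pi/t$, and

$$
E=\frac\nu t\,\big(d\,\Pi+R\,\Pi'\big).\tag{15}
$$

By log-concavity, $R\Pi'/\Pi$ falls from $0$ to $-\infty$, and it falls strictly once it is negative. Thus *$E$ changes sign exactly once, at every Reynolds number*.

## IV. Calculation of the correlation function

We now let $K\to\infty$. The first two subsections derive, from (13), the regimes anticipated by droplet theory and by the inviscid theory. The third contains the transition.

### A. Small distance scaling

Let $P_q$ be the probability law on $[-1,1]$ with density proportional to $(1-\theta^2)^{q-3/2}$. Take independent variables $\theta$ and $\theta'$ with laws $P_{q+1}$ and $P_q$. Appendix B shows that, for bounded $x=r/L$,

$$
\Pi=\frac{K^2}{q}\,\Gamma(1+1/q)-S(x)+o(1),\tag{16}
$$

$$
S(x)=\int_0^\infty dn\,ne^{-n}\langle k\coth k\rangle,\qquad k=x\,n^{1/2q}(\theta-\theta').\tag{17}
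$$

The kernel $k\coth k$ is that of droplet theory [10]; here its weight is explicit. The moments of $P_q$ are $(1/2)_j/(q)_j$ at order $2j$, so

$$
S=1+\frac{(2q+1)\Gamma(1+\frac1q)}{6q^2}x^2-\frac{(2q+3)\Gamma(1+\frac2q)}{30q^2(q+1)}x^4+\frac{(2q+3)(2q+5)\Gamma(1+\frac3q)}{126q^2(q+1)^2(q+2)}x^6+O(x^8).
$$

Inserting this in $C=16\nu^2\int_0^RR'\,\Pi(R')\,dR'$, with $q=1+d/2$, reproduces every coefficient given in [4]. Equation (17) is the closed form of that series.

### B. Intermediate distance scaling

For bounded $x=r/L_s$, Appendix B gives $\Pi\simeq K^2\Pi_0(x)$, where

$$
\Pi_0(x)=B_q\int ds\int_0^\infty dw\,w^{q-1/2}\exp\Big\{-B_q\int du\,\big[w+x|u|-2su-u^2\big]_+^{q-1/2}\Big\}\tag{18}
$$

and $B_q=\Gamma(q+1)/[\sqrt\pi\,\Gamma(q+\frac12)]$. Correspondingly,

$$
b\simeq2K^4\int_x^\infty x'\,\Pi_0(x')\,dx'.\tag{19}
$$

This is the inviscid scaling form; in $d=1$, (18) is a rescaled version of the function ${\cal R}_\beta$ of [8]. Thus $L_s$ does collapse $C$, in agreement with [6–8] and contrary to the conclusion of [4].

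### C. Large distance scaling

It remains to treat $r\gg L_s$. Define

$$
m=\min\big[1,\,(r/r_*)^{2q-2}\big].
$$

Below $r_*$ this equals $N'(R^2/4)$. Appendices C and D prove the following, for $K\to\infty$ and $R/K\to\infty$.

*(i) If $R_*-R\to+\infty$, then*

$$
b\simeq\frac{\epsilon\,e^{-2\gamma m}\,\Gamma(1-m)^2}{2^q\,m^{q+2}\sqrt{2q-1}}\;\exp\left[-2\left(\frac{r}{2L_s}\right)^{2q}\right].\tag{20}
$$

*(ii) If $R-R_*$ is bounded below, then*

$$
b\simeq\frac{\pi\epsilon\,e^{-2\gamma}R_*^2}{2^{q+1}(q-1)}\;\Omega\!\left(\frac{r-r_*}{l_D}\right)\exp\left[\frac{q-1}{2q}R_*^2-\frac{R^2}{2}\right].\tag{21}
$$

*Here, with ${\cal N}$ the standard normal distribution function,*

$$
\Omega(z)=\int\frac{d\xi}{\sqrt{2\pi}}\,e^{-\xi^2/2}\,{\cal N}\big(\sqrt{q-1}\,(z+\xi)\big)\,{\cal N}\big(\sqrt{q-1}\,(z-\xi)\big).\tag{22}
$$

*In both cases $\Pi\simeq mb/2$ and*

$$
E\simeq-8\nu^2\left(\frac{mr}{2l_D^2}\right)^2b.\tag{23}
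$$

Every sequence with $r\gg L_s$ has a subsequence of type (i) or (ii). Equations (19)–(21) therefore determine $b$ at all separations.

For $r\ll r_*$ we have $m\to0$, and (20) has the powers and the exponent of the inviscid tail, known in $d=1$ from [8]. When $r$ is comparable with $r_*$, viscosity enters through the factor $e^{-2\gamma m}\Gamma(1-m)^2$. Its double pole at $m=1$ signals the transition.

The pole is rounded over a layer of width $l_D$. The function $\Omega$ rises from $0$ to $1$, with $\Omega(0)=\arccos(1-1/q)/2\pi$. As $z\to-\infty$,

$$
\Omega(z)\simeq\frac{e^{-(q-1)z^2}}{2\pi(q-1)\sqrt{2q-1}\,z^2},
$$

which matches (21) to (20).

For the top-hat, setting $\Omega=1$ in (21) recovers the Gaussian tail of [4] and fixes its constant. That formula thus holds precisely when $r-r_*\gg l_D$. At any fixed $r/r_*<1$ it overestimates the correlation by an exponentially large factor.

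Taking logarithms at fixed $x=r/r_*>0$ gives $-\ln b\simeq\frac12R_*^2I(x)$, where

$$
I(x)=x^{2q}/q\quad(x\le1),\qquad I(x)=x^2-1+1/q\quad(x\ge1).\tag{24}
$$

The function $I$ has a continuous derivative, but $I''$ jumps from $4q-2$ to $2$ at $x=1$. The transition is of second order.

Equation (10) carries these results over to the cellular model. Consider the top-hat with $r=O(r_*)$, and put $t_0=l^2/4\nu$ and $t_c=r_*^2/4\nu$. Then $\lambda^2=t_0/t$ and $R_*^2=t_c/t$, so:

- Equations (19)–(21) hold for $\delta C/8\nu^2$, with their prefactors, when $t_cK_0^{-1/\max(d,2)}\ll t\ll t_c$.
- Equation (1) holds when $\max(t_0,t_c/K_0)\ll t\ll t_c$. For $d\ge2$ this is the entire non-linear regime $t_0\ll t\ll t_c$.

## V. Scaling arguments

The transition has a simple interpretation, which is not needed for the proofs. Regard $Z_1$ and $Z_2$ as partition functions for a particle in the same random potential, held by harmonic wells centred at ${\bf x}_1$ and ${\bf x}_2$. The two free energies are correlated through sites near the midpoint, whose energy is $R^2/4$ in either well.

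With probability $e^{-N(a)}$ a well contains no state below $a$. For $a\le R^2/4$, a midpoint site then has Gibbs weight about $e^{a-R^2/4}$. This suggests

$$
-\ln b\approx2\min_{a\le R^2/4}\big[N(a)+R^2/4-a\big],
$$

which is (24).

For $r<r_*$ the minimum is pinned at the endpoint. The correlation comes from rare samples with two touching voids, in which a single peak controls the flow at both points. For $r>r_*$ the voids stop growing, at diameter $r_*$, and the tail of the heat kernel bridges the gap between them.

Such pinning is the mechanism of freezing in the random energy model [13], with $m$ in the role of $T/T_c$. Freezing as a function of viscosity is known for Burgers turbulence with a logarithmically correlated potential [14]. Here the potential is short-ranged and the control parameter is the distance. Since $r_*\to\infty$ as $\nu\to0$, the inviscid theory cannot detect the transition.

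## VI. Conclusions

For bounded cellular data, the correlation function involves four lengths. Shocks are rounded on the scale $L$, and the bulk of the function scales with $L_s$. The tail changes form at $r_*$, across a layer of width $l_D$, and is Gaussian beyond it. All the scaling functions are explicit, and apart from overall factors they depend on the dimension and the initial distribution only through $q=\beta+d/2$.

The results for $\delta C$ hold in the cellular model under the conditions stated with (10). Those for $E$, and the expansion (16), refer to the limit $K_0\to\infty$ taken first. Distributions with $\beta<1$ are not treated. For $q<3/2$ the convexity argument based on (14) is unavailable.

## Appendix A

We prove (10). The constants $c,c'$, and those implied by $\lesssim$, depend only on $d$ and the law of $\eta$. Put $A=MR_*^2$, with $M$ a large constant. The hypotheses give $R_*\gtrsim1$, $A/K_0\to0$ and $\Delta=o(A)$.

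Let $e^{-\chi_i({\bf y})}$ be the mean of $e^{-|{\bf y}'-{\bf x}_i|^2}$ over the cell containing ${\bf y}$. Then $\chi_i\ge0$ and

$$
\big|\chi_i-|{\bf y}-{\bf x}_i|^2\big|\lesssim\lambda\,(1+|{\bf y}-{\bf x}_i|).\tag{A1}
$$

Put $\alpha_i=a_i-\chi_i$ and $\Lambda(u)=-\ln\langle\exp(-ue^{-h})\rangle$. By independence of the cells,

$$
\tilde U=\int\frac{d^dy}{\lambda^d}\,\Lambda(e^{\alpha_1}+e^{\alpha_2}),\qquad
\tilde D=\int\frac{d^dy}{\lambda^d}\,\big[\Lambda(e^{\alpha_1})+\Lambda(e^{\alpha_2})-\Lambda(e^{\alpha_1}+e^{\alpha_2})\big].
$$

**Preliminary bounds.** The quantity $-\Lambda''(u)$ is the variance of $e^{-h}$ under the weight $\exp(-ue^{-h})$. This weight can only lower the second moment of $e^{-h}$, so $0\le-\Lambda''\le\langle e^{-2h}\rangle\lesssim K_0^{-\beta}$. The last bracket above therefore lies between $0$ and $cK_0^{-\beta}e^{\alpha_1+\alpha_2}$. By (A1), for any $Y\ge0$ the region $|{\bf y}|\ge Y$ contributes to $\tilde D$ at most

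$$
c\,\epsilon\,\exp\big[a_1+a_2-R^2/2+c'\lambda R-Y^2\big].\tag{A2}
$$

The same bound holds for $D$. Also, $\sigma(x)\ge e^x/2$ for $x\le0$. Restricting (8) to $-1\le a_i\le0$ thus gives

$$
b\gtrsim\epsilon\,e^{-R^2/2}.\tag{A3}
$$

**Large $a_i$.** Suppose that $a=\max(a_1,a_2)\ge A$, with the maximum attained at $a_i$.

If $a\le2K_0$, at least $c\lambda^{-d}a^{d/2}$ cells have $\chi_i\le a/2$. Each has $h\le a/2$ with probability $\gtrsim(a/K_0)^\beta$. Hence $\tilde U\gtrsim\epsilon a^q\gtrsim M^{q-1}a$.

If $a>2K_0$, use $h\le K_0$. The cell containing ${\bf x}_i$ alone gives $\tilde U\ge e^{a/2-1}$.

For large $M$ we therefore have $\tilde U\ge4a$, and $U\ge4a$ by (11). Using (A2) with $Y=0$, and (A3), this region contributes $\lesssim e^{-2A+c'\lambda R}\,b$ to both (6) and (8).

**A single cell.** Now let $a_1,a_2\le A$. Let $f(h)$ be $\sigma(\alpha-h)$, or a product of two such factors, with each $\alpha\le h_0$ and $h_0\ge1$. Then $f$ is decreasing, and $f(h)\le4e^{h_0-h}f(h_0)$ for $h\ge h_0$. So the measure $h^{\beta-1}f\,dh$ has mean $O(h_0)$, and a fixed fraction of its mass lies in $[0,h_0]$. Integrating (3) by parts gives

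$$
\langle f\rangle=\big[1+O(h_0/K_0)\big]\,c_0\beta K_0^{-\beta}\int_0^\infty h^{\beta-1}f\,dh.\tag{A4}
$$

Put $p_i=\langle\sigma(\alpha_i-h)\rangle$ and $p_{12}=\langle\sigma(\alpha_1-h)\sigma(\alpha_2-h)\rangle$. The integrands of $\tilde U$ and $\tilde D$ are

$$
-\ln(1-p_1-p_2+p_{12}),\qquad\ln\left[1+\frac{p_{12}-p_1p_2}{(1-p_1)(1-p_2)}\right].
$$

Suppose $\alpha_1\ge\alpha_2$, and take $h_0=1+(\alpha_1)_+$. On $[0,h_0]$ we have $\sigma(\alpha_1-h)\gtrsim\sigma(\alpha_1)$. It follows that $p_{12}\gtrsim\sigma(\alpha_1)p_2$, while $p_1\lesssim(h_0/K_0)^\beta\sigma(\alpha_1)$. Thus $p_1$, $p_2$ and $p_1p_2/p_{12}$ are all $O(A/K_0)$.

By (A4), the two integrands equal their Poisson counterparts up to factors $1+O(A/K_0)$, except that $\chi_i$ stands in place of $|{\bf y}-{\bf x}_i|^2$.

**Removing the lattice.** In this step the constants in $O(\Delta)$ may depend on $M$. With $\zeta=c\lambda\sqrt A$, the right side of (A1) is at most $\zeta(1+|{\bf y}-{\bf x}_i|^2/A)$. The Poisson integrand of $U$ is $1-(1-\sigma_1)(1-\sigma_2)$, where $\sigma_i=\sigma(a_i-H_i)$. Replacing $\chi_i$ by $|{\bf y}-{\bf x}_i|^2$ therefore changes the integral by at most

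$$
\sum_i\Big[(1-\zeta/A)^{-d/2}V(a_i+\zeta)-(1+\zeta/A)^{-d/2}V(a_i-\zeta)\Big]=O(\zeta).
$$

We used $V(2A)=O(A)$ and $V'(2A)=O(1)$. Together with $U=O(A)$, this gives $\tilde U=U+O(\Delta)$.

For $\tilde D$, split the integral at $|{\bf y}|=Y=2\sqrt A$. Since $0\le(\ln\sigma)'\le1$, the inner parts of $\tilde D$ and $D$ agree up to a factor $e^{O(\Delta)}$. The outer parts obey (A2), and their integrals over $a_1,a_2\le A$ are $\lesssim e^{-2A+c'\lambda R}b$.

The function $1-e^{-D}$ is concave and subadditive, so both kinds of error pass to (6). Altogether,

$$
\ln(\tilde b/b)=O(\Delta)+O(e^{-A}).
$$

If $K\to\infty$, the last term vanishes at fixed $M$. If $K$ is bounded, then $\Delta\to0$ and we may let $M\to\infty$ afterwards. This proves (10).

## Appendix B

We prove (16)–(19). Put $w+s^2=K^2\rho$ and $s=K\sqrt\rho\,\theta$. Then

$$
d\mu_q=q\rho^{q-1}d\rho\,P_q(d\theta),\qquad d\mu_{q+1}=K^2\rho^q\,d\rho\,P_{q+1}(d\theta).
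$$

By (11), for $K\ge1$ the exponent in (13) satisfies

$$
U\ge\tfrac12\big[\rho+R^2/4K^2-\max(G_1,G_2,0)-1\big].\tag{B1}
$$

The resulting bound on $e^{-U}$ is integrable, even after multiplication by a polynomial in $\rho$, $|G_1|$ and $|G_2|$.

For $R=Kx$, rescale $s$ and $u$ by $K$, and $w$ by $K^2$, in (13) and (14). The Gumbel variables drop out as $K\to\infty$. Dominated convergence, using (B1), gives (18) and (19).

For $R=x/K$, put $\ell(k)=\ln(e^{k-G_1}+e^{-k-G_2})$. At fixed $G_1,G_2$,

$$
U=\int_0^\infty q\rho'^{\,q-1}d\rho'\;{\rm Prob}\Big[K^2(\rho'-\rho)<G'+\ell\big(x\sqrt\rho\,\theta-x\sqrt{\rho'}\,\theta'\big)\Big].
$$

Since $|\ell'|\le1$, for large $K$ this event differs from $\rho'<\rho$ only when $K^2|\rho'-\rho|=O(1+\rho+|G'|+|G_1|+|G_2|)$. Hence $K^2(U-\rho^q)$ is polynomially bounded, and it tends to

$$
q\rho^{q-1}\big\langle\gamma+\ell\big(x\sqrt\rho\,(\theta-\theta')\big)\big\rangle_{\theta'}.
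$$

The variables $e^{-G_i}$ are exponentially distributed, so $e^{\ell(k)}$ has density $[\exp(-ze^{-k})-\exp(-ze^{k})]/2\sinh k$. This gives $\langle\ell(k)\rangle=k\coth k-\gamma$.

Finally, apply dominated convergence to $K^2(e^{-U}-e^{-\rho^q})$ in (13), and substitute $n=\rho^q$. The result is (16) and (17). In both regimes the convergence is uniform for bounded $x$, because $\Pi$ is monotone and the limits are continuous.

## Appendix C

We need the following fact, a version of which for probability densities is in [15].

*Let log-concave functions $f_n$ on $\mathbb R^k$ converge almost everywhere to an integrable function $f$. Suppose that convergence holds at every point of some open set on which $f>0$. Then $\int f_n\to\int f$.*

Choose a simplex in the open set, and a ball inside it centred at a point $p$. By concavity of $\ln f_n$, we have $f_n\ge c>0$ on the ball for large $n$. The convex sets $\{f_n\ge c/e\}$ contain this ball.

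If these sets reached arbitrarily far along a subsequence, $f$ would be at least $c/e$ almost everywhere on a half-infinite cylinder. That contradicts integrability, so for large $n$ they lie in a fixed ball $|x-p|<M$.

Now use concavity along lines through $p$. Inside $|x-p|<M$ it bounds $f_n$ uniformly, since $f_n(p)$ is bounded and $f_n\ge c$ near $p$. Outside, it gives $f_n(x)\le f_n(p)e^{-|x-p|/M}$. Dominated convergence completes the proof.

## Appendix D

We prove (20)–(23). Written out, (13) is

$$
\Pi=\frac{\epsilon}{\sqrt\pi\,\Gamma(q+\frac12)}\int ds\,dw\,dg_1dg_2\;w_+^{q-1/2}\exp\Big\{D-\sum_i\big[g_i+e^{-g_i}+V(a_i)\big]\Big\},\tag{D1}
$$

where $a_{1,2}=R^2/4+w+s^2\pm Rs-g_{1,2}$. In (12) we then have $\Sigma=2w+2s^2-g_1-g_2$.

The integrand is log-concave and remains so under affine changes of variables. By Appendix C, it suffices to find its pointwise limit after rescaling. We may pass to subsequences. Taylor's formula in (9) gives

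$$
V(a)=N(a)+\gamma N'(a)+O(N''(a)),\qquad a\ge1.\tag{D2}
$$

**Case (i).** Put $a_0=R^2/4$, and suppose that $m\to m_\infty\in[0,1]$. Then

$$
N'(a_0)=m,\qquad N''(a_0)=4(q-1)m/R^2,\qquad mR^2=4qN(a_0)\to\infty.
$$

Also $(1-m)R\to\infty$, because $1-m\ge1-R/R_*$. Substitute

$$
s=\hat s/\sqrt m,\qquad w=\hat w/m,\qquad g_i=\hat g_i/(1-m).
$$

For fixed hatted variables, $a_{1,2}-a_0=(R/\sqrt m)[\pm\hat s+o(1)]$, which is $o(a_0)$. Expanding (D2) to second order,

$$
V(a_1)+V(a_2)=2N(a_0)+2\gamma m+2\hat w+2(2q-1)\hat s^2-m(g_1+g_2)+o(1).
$$

If $m_\infty<1$, or if both $\hat g_i>0$, then (12) gives $D=O(\epsilon m^{-q})=O(N(a_0)^{1-q})\to0$. If $m_\infty=1$ and some $\hat g_i<0$, then $D=O((1-m)^{-q})$. This is overwhelmed by $e^{-g_i}$, and the integrand tends to zero.

After removing the factor $e^{-2N(a_0)-2\gamma m}\,m^{-q-1}(1-m)^{-2}$, the limit is therefore

$$
\hat w_+^{q-1/2}\,e^{-2\hat w-2(2q-1)\hat s^2}\prod_i\exp\big[-\hat g_i-e^{-\hat g_i/(1-m_\infty)}\big].
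$$

For $m_\infty=1$, each factor of the product is read as $e^{-\hat g_i}$ on $\hat g_i>0$ and zero elsewhere. In all cases it integrates to $\Gamma(2-m_\infty)$. Thus

$$
\Pi\simeq\frac{\epsilon\,e^{-2\gamma m}\,\Gamma(1-m)^2}{(2m)^{q+1}\sqrt{2q-1}}\;e^{-2N(a_0)}.\tag{D3}
$$

**Case (ii).** Put $a_*=R_*^2/4$ and $\tau^2=a_*/(q-1)$. Then $N(a_*)=a_*/q$, $N'(a_*)=1$ and $N''(a_*)=\tau^{-2}$. Suppose that $R-R_*\to z\in(-\infty,\infty]$, and make the affine substitution

$$
g_{1,2}=(R^2-R_*^2)/4\pm Rs-\tau\xi_{1,2}.
$$

Now $a_i=a_*+\tau\xi_i+w+s^2$, and (D2) gives

$$
\sum_i\big[g_i+V(a_i)\big]=\frac{R^2}2-\frac{q-1}{2q}R_*^2+2\gamma+2w+2s^2+\frac{\xi_1^2+\xi_2^2}2+o(1).
$$

Moreover, $2g_{1,2}/R_*\to z\pm2s-\xi_{1,2}/\sqrt{q-1}$, with limit $+\infty$ when $z=\infty$.

If both limits are positive, then $e^{-g_i}\to0$, and $D\le\epsilon\to0$ by (12). If one is negative, the corresponding $e^{-g_i}$ grows exponentially in $\tau$, whereas $D=O(\tau^q)$. The integrand then tends to zero.

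The rescaled limit is thus $w_+^{q-1/2}e^{-2w-2s^2-(\xi_1^2+\xi_2^2)/2}$, restricted to $\xi_{1,2}<\sqrt{q-1}\,(z\pm2s)$. Integrating, with $\xi=2s$, gives

$$
\Pi\simeq\frac{2\pi\tau^2\epsilon\,e^{-2\gamma}}{2^{q+1}}\;\Omega(z)\,\exp\left[\frac{q-1}{2q}R_*^2-\frac{R^2}2\right].\tag{D4}
$$

**From $\Pi$ to $b$ and $E$.** Put $\kappa=mR$, so that $\kappa R\to\infty$; in case (ii), $m\to1$. Replace $R$ by $R+u/\kappa$, with $u$ fixed. The new sequence belongs to the same case.

The exponent $2N(a_0)$ in (D3), or $R^2/2$ in (D4), increases by $u+o(1)$. The remaining factors change by $1+o(1)$; for $\Gamma(1-m)$ this follows from $(1-m)R^2\to\infty$. Hence

$$
\ln\big[\Pi(R+u/\kappa)/\Pi(R)\big]\to-u.
$$

The left side is concave in $u$ by Section III. Its derivative therefore converges, so $\Pi'/\Pi\simeq-\kappa$. Concavity also shows that it eventually lies below $-u/2$ for all $u\ge1$. Dominated convergence then gives

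$$
b=\int_R^\infty2R'\,\Pi(R')\,dR'\simeq2\Pi/m.
$$

With (D3) and (D4) this proves (20) and (21). Finally, (15) gives $E\simeq-(\nu/t)\,mR^2\,\Pi$, which is (23).
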